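\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\HJ}{\mathcal{H}_\infty^{J}(\omega)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Trig}{\mathrm{Trig}}

\begin{document}

\title[Projection constants for Dirichlet polynomials]
{Projection constants for Dirichlet polynomials:\\ a proof on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HJ$ be the space of Dirichlet polynomials
$\sum_{n\in J}a_ne^{-\omega_ns}$ with the supremum norm on the right
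half-plane. Defant, Galicer, Mansilla, Masty{\l}o and Muro showed, by harmonic
analysis on compact groups, that its projection constant is the mean value of
$|\sum_{n\in J}e^{-i\omega_nt}|$. We give a short proof, for every frequency
$\omega$ and every finite set $J$, which stays on the real line and quotes only
the Hahn--Banach theorem. It needs no compactification, no Haar measure, no
averaging of operators and no density theorem. The existence of the mean value
comes out of the argument.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite dimensional subspace of a Banach space $Y$. The relative
projection constant $\blam(X,Y)$ is the infimum of the norms of all bounded
linear projections from $Y$ onto $X$. The absolute projection constant is
\[
\blam(X)=\sup_Y\blam(X,Y),
\]
where $Y$ runs through the Banach spaces containing $X$ isometrically.

We are concerned with the following spaces. Fix a frequency $\omega$, that is,
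a sequence $0\le\omega_1<\omega_2<\cdots$ tending to infinity, and a finite set
$J\subset\NN$. Then $\HJ$ consists of the functions
$D(s)=\sum_{n\in J}a_ne^{-\omega_ns}$ with complex coefficients, normed by
\[
\|D\|_\infty=\sup_{t\in\RR}|D(it)|.
\]
This is also the supremum of $|D|$ on $\operatorname{Re}s>0$, where $D$ is the
Poisson integral of its boundary values. The main theorem of Defant, Galicer,
Mansilla, Masty{\l}o and Muro \cite[Theorem~3.1]{DGMMM} is the formula
\[
\blam\big(\HJ\big)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T
\Big|\sum_{n\in J}e^{-i\omega_nt}\Big|\,dt .
\]
Their asymptotic results come from estimates for the right-hand side. Most
notably, a theorem of Harper \cite{Harper} gives the order
$\sqrt x/(\log\log x)^{1/4}$ for ordinary Dirichlet polynomials of length $x$.

The formula extends the Lozinski--Kharshiladze theorem on the minimality of the
Fourier projection on the circle. The classical proof of that theorem averages
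an arbitrary projection over all rotations and recognizes the result as the
Fourier projection. This idea goes back to Faber, Marcinkiewicz and Berman (see
\cite{CHMSW} and \cite[Chapter~III.B]{Woj}), and Rudin \cite{Rudin} formulated
it for compact groups. In \cite{DGMMM} the space $\HJ$ is transferred to a
compact abelian group, Rudin's method is applied there, and the resulting Haar
integral is transferred back. The recent account \cite[Section~1]{DGMMMZ} of the
compact case uses the same method.

Our proof neither leaves the line nor makes a given projection invariant. To see
the idea, put $K(t)=\sum_{n\in J}e^{-i\omega_nt}$, and let $X$ be the span of the
summands. Suppose that a projection $P$ onto $X$ has the form
$Pf=\sum_{j=1}^r f(s_j)u_j$ with distinct nodes $s_j$ and $u_j\in X$. Translation
by $t$ is a diagonal operator on $X$ with trace $K(t)$. Computing this trace by
means of $P$, we find
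\[
K(t)=\sum_j u_j(t+s_j),
\qquad\text{whereas}\qquad
\sum_j|u_j(t)|\le\|P\|.
\]
Averages over long intervals do not notice the shifts $s_j$. So the upper mean
value of $|K|$ is at most $\|P\|$. Step functions make this argument work for
every projection. In the other direction, the Hahn--Banach theorem produces a
projection whose norm is at most the \emph{lower} mean value of $|K|$. The two
estimates give the formula together with the existence of the limit.

Both halves have classical roots. Traces are a standard source of lower bounds
for projections; see \cite[Section~2]{KTJ} and \cite[Section~4]{DM}. The identity
above can be regarded as a scalar counterpart of the Marcinkiewicz--Berman
averaging identity. The extension of a mean value to all bounded functions is
Banach's device \cite[Chapter~II]{Banach}. Our contribution is the direct
argument assembled from these ideas; the statements are those of \cite{DGMMM}.

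Sections~\ref{sec:prelim} and~\ref{sec:dir} contain the complete proof. In
Section~\ref{sec:trig} we note that the same lines prove the group versions of
the formula, and we recall the application of Harper's theorem. That theorem is
quoted, as in \cite{DGMMM}, and plays no part in the proof of the formula.
Section~\ref{sec:compare} compares the proofs.

\section{Preliminaries}\label{sec:prelim}

All spaces are complex. We write $\ell_\infty(S)$ for the space of all bounded
functions on a set $S$, and $C_b(\RR)$ for the space of bounded continuous
functions on $\RR$, both with the supremum norm.

\subsection{Projection constants}
For a finite dimensional subspace $X$ of $\ell_\infty(S)$ one has the well-known
equality
\begin{equation}\label{eq:inj}
\blam(X)=\blam\big(X,\ell_\infty(S)\big).
\end{equation}
Here `$\ge$' holds by definition. For the converse, let $Y\supset X$ and extend
each evaluation $f\mapsto f(t)$ from $X$ to a functional $\psi_t$ on $Y$ with
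$\|\psi_t\|\le1$. If $P$ projects $\ell_\infty(S)$ onto $X$, then
$y\mapsto P\big((\psi_t(y))_{t\in S}\big)$ projects $Y$ onto $X$ and has norm at
most $\|P\|$.

\subsection{Averages over intervals}
For $f\in C_b(\RR)$, $s\in\RR$ and $T>0$ put
\[
\tau_sf(t)=f(t+s),\qquad M_T(f)=\frac1{2T}\int_{-T}^Tf(t)\,dt .
\]
Since $|M_T(\tau_sf)-M_T(f)|\le |s|\,\|f\|_\infty/T$, we have
\begin{equation}\label{eq:shift}
\lim_{T\to\infty}\big(M_T(\tau_sf)-M_T(f)\big)=0 .
\end{equation}
The functions $e_n(t)=e^{-i\omega_nt}$ satisfy $e_n(t+s)=e_n(t)e_n(s)$, and direct
integration gives
\begin{equation}\label{eq:orth}
\lim_{T\to\infty}M_T(e_l\,\overline{e_n})=\delta_{ln}.
\end{equation}
In particular, they are linearly independent.

\section{Dirichlet polynomials}\label{sec:dir}

This section proves the integral formula of \cite{DGMMM}.

\begin{theorem}\label{thm:main}
For every frequency $\omega$ and every finite set $J\subset\NN$ the following
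limit exists, and
\[
\blam\big(\HJ\big)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T
\Big|\sum_{n\in J}e^{-i\omega_nt}\Big|\,dt .
\]
\end{theorem}

Each of the next two subsections gives one inequality. We write
\[
X=\operatorname{span}\{e_n: n\in J\}\subset\ell_\infty(\RR),
\qquad K=\sum_{n\in J}e_n .
\]
Restriction to the imaginary axis identifies $\HJ$ isometrically with $X$.

\subsection{Cutting and shifting}
We begin with the lower estimate.

\begin{proposition}\label{prop:lower}
Every projection $P$ from $\ell_\infty(\RR)$ onto $X$ satisfies
\[
\limsup_{T\to\infty}M_T(|K|)\le\|P\| .
\]
\end{proposition}

\begin{proof}
Write $Pf=\sum_{n\in J}\varphi_n(f)e_n$. The $\varphi_n$ are bounded functionals
with $\varphi_n(e_n)=1$. Put $C=\sum_{n\in J}\|\varphi_n\|$ and fix
$\varepsilon>0$.

Cut the unit circle into finitely many arcs of length at most $\varepsilon$, and
sort the points $t\in\RR$ according to which arc contains $e_n(t)$, for each
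$n\in J$. This partitions $\RR$ into nonempty sets $A_1,\dots,A_r$. Pick
$s_j\in A_j$. Then the step functions $g_n=\sum_je_n(s_j)\one_{A_j}$ satisfy
$\|g_n-e_n\|_\infty\le\varepsilon$, so that
$|\varphi_n(g_n)-1|\le\varepsilon\|\varphi_n\|$.

Let $u_j=P\one_{A_j}\in X$. Given $t\in\RR$, choose unimodular $\theta_j$ with
$\theta_ju_j(t)=|u_j(t)|$. Then
\begin{equation}\label{eq:pieces}
\sum_j|u_j(t)|=P\Big(\sum_j\theta_j\one_{A_j}\Big)(t)\le\|P\| .
\end{equation}
On the other hand,
\begin{equation}\label{eq:trace}
\sum_ju_j(t+s_j)
=\sum_j\sum_{n\in J}\varphi_n(\one_{A_j})\,e_n(s_j)\,e_n(t)
=\sum_{n\in J}\varphi_n(g_n)\,e_n(t),
\end{equation}
which differs from $K(t)$ by at most $C\varepsilon$. Hence
$|K|\le\sum_j\tau_{s_j}|u_j|+C\varepsilon$. Apply $M_T$, remove the finitely many
shifts by \eqref{eq:shift}, and use \eqref{eq:pieces}:
\[
\limsup_{T\to\infty}M_T(|K|)
\le\limsup_{T\to\infty}M_T\Big(\sum_j|u_j|\Big)+C\varepsilon
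\le\|P\|+C\varepsilon .
\]
As $C$ does not depend on $\varepsilon$, the assertion follows.
\end{proof}

\subsection{Extending the mean value}
For the upper estimate we assign Fourier coefficients to all bounded functions.

\begin{proposition}\label{prop:upper}
There is a projection $\Pi$ from $\ell_\infty(\RR)$ onto $X$ with
\[
\|\Pi\|\le L:=\liminf_{T\to\infty}M_T(|K|) .
\]
\end{proposition}

\begin{proof}
Choose $T_k\to\infty$ with $M_{T_k}(|K|)\to L$. The formula
\[
p(f)=\inf\Big\{\limsup_{k\to\infty}M_{T_k}(g):\ g\in C_b(\RR),\ g\ge|f|\Big\}
\]
defines a seminorm on $\ell_\infty(\RR)$, since majorants can be added and scaled.
Put $m(f)=\lim_kM_{T_k}(f)$ on the linear space of those $f\in C_b(\RR)$ for which
this limit exists. There we have $|m(f)|\le p(f)$. By the Hahn--Banach theorem,
$m$ extends to a linear functional on $\ell_\infty(\RR)$ with $|m|\le p$. Define
\[
\Pi f=\sum_{n\in J}m(f\,\overline{e_n})\,e_n,\qquad f\in\ell_\infty(\RR).
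\]
By \eqref{eq:orth}, $\Pi$ is a projection onto $X$. For $s\in\RR$ we have
$\sum_{n\in J}e_n(s)\,\overline{e_n}=\overline{\tau_{-s}K}$. Using the majorant
$g=\|f\|_\infty\,\tau_{-s}|K|$ and then \eqref{eq:shift}, we obtain
\[
|\Pi f(s)|=\big|m\big(f\,\overline{\tau_{-s}K}\big)\big|
\le\|f\|_\infty\limsup_{k\to\infty}M_{T_k}\big(\tau_{-s}|K|\big)
=L\,\|f\|_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions and \eqref{eq:inj} give
\[
\limsup_{T\to\infty}M_T(|K|)\le\blam(X)\le\liminf_{T\to\infty}M_T(|K|).\qedhere
\]
\end{proof}

\section{Trigonometric polynomials}\label{sec:trig}

Compact groups remain useful for evaluating the mean value. We therefore record
that the argument also proves the formula of \cite[Theorem~2.1]{DGMMM}. Let $G$
be a compact (Hausdorff) abelian group, written additively, with Haar probability
measure $\mu$. For a finite set $E$ of continuous characters, let $\Trig_E(G)$ be
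its span in $C(G)$, and put $K_E=\sum_{\gamma\in E}\gamma$.

\begin{theorem}\label{thm:group}
For all such $G$ and $E$,
\[
\blam\big(\Trig_E(G)\big)=\int_G|K_E|\,d\mu .
\]
\end{theorem}

\begin{proof}
In Section~\ref{sec:dir} replace $\RR$ by $G$, the $e_n$ by the elements of $E$,
and every $M_T$ by integration against $\mu$. Then \eqref{eq:shift} is the
invariance of $\mu$ and \eqref{eq:orth} is the orthogonality of characters.
Nothing else changes.
\end{proof}

\begin{remark}
The theorem cited also says that the Fourier projection
$Ff=\int_G\overline{K_E(a)}\,\tau_af\,d\mu(a)$ from $C(G)$ onto $\Trig_E(G)$ is
minimal, has norm $\int_G|K_E|\,d\mu$, and is the only such projection commuting
with translations. These supplements are easily recovered.

Cover $G$ by finitely many open sets
\[
U_j=\{t\in G:|\gamma(t)-\gamma(s_j)|<\varepsilon\text{ for all }\gamma\in E\},
\]
and take a continuous partition of unity $(h_j)$ subordinate to them. Then
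$\|\sum_j\gamma(s_j)h_j-\gamma\|_\infty\le\varepsilon$ for $\gamma\in E$, and
$\|\sum_j\theta_jh_j\|_\infty\le1$ for unimodular $\theta_j$. So the proof of
Proposition~\ref{prop:lower}, with $h_j$ in place of $\one_{A_j}$, gives
$\|P\|\ge\int_G|K_E|\,d\mu$ for every projection $P$ from $C(G)$ onto
$\Trig_E(G)$. The reverse inequality for $P=F$ is clear from the definition.
Finally, if $P$ commutes with translations, then it commutes with $F$, and the
usual computation $P=FP=PF=F$ applies.
\end{remark}

\subsection{Dirichlet groups}
Suppose that $\beta\colon\RR\to G$ is a continuous homomorphism with dense range,
and that $e_n=\gamma_n\circ\beta$ for characters $\gamma_n$ of $G$, $n\in J$.
Composition with $\beta$ maps the span of the $\gamma_n$ isometrically onto $X$.
Thus Theorem~\ref{thm:group} yields \cite[Theorem~3.6]{DGMMM}:
\begin{equation}\label{eq:dirgroup}
\blam\big(\HJ\big)=\int_G\Big|\sum_{n\in J}\gamma_n\Big|\,d\mu .
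\end{equation}

Consider $\omega=(\log n)$. Let $G=\TT^\infty$, with coordinates $z_p$ indexed by
the primes. Put $\beta(t)=(p^{-it})_p$, and $\gamma_n(z)=\prod_pz_p^{\alpha_p}$
for $n=\prod_pp^{\alpha_p}$. The numbers $\log p$ are linearly independent over
$\mathbb{Q}$, so $\beta$ has dense range by Kronecker's theorem. The sequence
$(\gamma_n)$ is a Steinhaus random multiplicative function. Harper's theorem
\cite[Theorem~1, with $q=1/2$]{Harper} states that for all large $x$
\[
\int_{\TT^\infty}\Big|\sum_{n\le x}\gamma_n\Big|\,d\mu
\asymp\frac{\sqrt x}{(\log\log x)^{1/4}},
\]
where $\asymp$ means that the ratio lies between two positive absolute constants.
Inserting this into \eqref{eq:dirgroup} gives the principal application in
\cite{DGMMM}.

\begin{corollary}
Let $\omega=(\log n)$ and $J=\{n\in\NN:n\le x\}$. Then for all large $x$
\[
\blam\big(\HJ\big)\asymp\frac{\sqrt x}{(\log\log x)^{1/4}} .
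\]
\end{corollary}

\section{Comparing the proofs}\label{sec:compare}

The route to Theorem~\ref{thm:main} through \cite{DGMMM} or \cite{DGMMMZ} has five
ingredients:
\begin{enumerate}
\item a compact group $G$ carrying the frequencies, and its Haar measure;
\item the equality $\blam(X)=\blam(X,C(G))$ for finite dimensional
$X\subset C(G)$ \cite[Theorem~III.B.5]{Woj}, which needs more than
\eqref{eq:inj}, since $C(G)$ is in general not injective;
\item the averaging of a projection by a vector-valued integral;
\item the uniqueness of the invariant projection, derived there from the
Peter--Weyl theorem;
\item the equality of Haar integrals and mean values on $\RR$, derived from the
density of the trigonometric polynomials in $C(G)$.
\end{enumerate}
The proof of Theorem~\ref{thm:main} given here neither uses nor reproves any of
them. The elementary equality \eqref{eq:inj} suffices in place of (2). The finite
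sum \eqref{eq:trace} does the work of (3) and (4). Steps (1) and (5) disappear.

One can also avoid compact groups by averaging projections over an amenable group,
as Niemiec and W\'ojcik \cite{NW} do by means of a fixed point theorem. This yields
an invariant projection, which still has to be identified before its norm is
known. On $\ell_\infty(\RR)$ invariance does not identify it: every invariant mean
is an invariant projection onto the constants. Proposition~\ref{prop:lower} avoids
the question by estimating each projection as it is given.

\end{document}
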